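\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\ee}{\mathbf e}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\eps}{\epsilon}
\newcommand{\qlim}{q_{\lim}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Arbitrary bodies in subsonic and transonic potential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $n$ bodies admit a nonzero potential flow that nowhere exceeds the critical speed, then they have at most $2n$ protruding corners. The bound is attained. The boundaries and the pressure law are arbitrary, and sonic points are allowed. For the usual pressure laws the count also includes convex boundary points that violate a Dini condition. For transonic weak solutions we show that at all but $2n$ corners the Mach number reaches $1+\kappa\alpha^{2/3}$, where $\pi+\alpha$ is the corner angle; the exponent is optimal. Nonexistence was previously known for uniformly subsonic flow of a polytropic gas around a single piecewise analytic body.
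\end{abstract}

\section{Introduction}

A corner of a solid in a steady plane flow is \emph{protruding} if its fluid-side angle exceeds $\pi$. Incompressible potential flow can turn around such a corner only with unbounded velocity. The alternative is that a streamline attaches there, as the Kutta--Joukowsky condition arranges at the trailing edge of a wing.

Elling \cite{E-analytic} proved that no nonzero uniformly subsonic potential flow exists around a body with three or more protruding corners. He assumed that the body is connected with piecewise analytic boundary, and that the pressure is a $\gamma$-law with $\gamma>1$. That theorem extends his low-Mach result for polygons \cite{E-polygon,E-survey}, complements his work on two corners \cite{E-two}, and is to our knowledge the strongest available. The closing remarks of \cite{E-analytic} bring up lower regularity and the case of several bodies.

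Here we remove all of these hypotheses. Theorem \ref{th:subsonic} shows that a nonzero flow that does not exceed the critical speed allows at most $2n$ protruding corners on $n$ bodies, and that $2n$ is optimal. The bodies are arbitrary continua, the pressure is any $C^1$ function with positive derivative, and the flow may be sonic on any set. Moreover, for uniformly subsonic flows, and for all nowhere supersonic flows of a polytropic gas, actual corners are not needed: a convex boundary point where a Dini condition fails has the same effect. In particular some strictly convex $C^1$ bodies admit no nonzero subsonic flow.

For smooth profiles, and for profiles with a sharp trailing edge, subsonic flows are provided by the classical theory \cite{Shiffman,Bers,FG}. As the free-stream speed rises to its critical value one obtains weak solutions with Mach number $M\le1$ \cite{CDSW}, which need not be uniformly subsonic. Beyond that one expects supersonic regions and shocks. Theorem \ref{th:transonic} applies to such flows, with no entropy condition. It says that all but $2n$ protruding points are approached by strictly supersonic flow, and it gives a lower bound for the speed at a corner that has the order of the Prandtl--Meyer expansion.

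As in \cite{E-analytic}, we show locally that a streamline must attach to each corner and globally that only few streamlines can attach. Both steps need different proofs. The local step improves a linear lower bound for the stream function from one scale to the next. For uniformly elliptic equations this idea and the role of the Dini condition are well known; see \cite{Safonov,AN}. Our equation degenerates and changes type, so we work in boxes with the aspect ratio of transonic similarity and add an energy estimate at the sonic speed (Lemma \ref{lem:sonic}). Comparison principles for sonic and transonic flows appear in \cite{GS,Gittel}. The global step reduces to harmonic functions by a quasiconformal map, a technique that Alessandrini and Magnanini \cite{AM} used to count critical points.

Section \ref{s:eq} introduces the equations. Section \ref{s:reg} defines flows and treats their behaviour at infinity. Section \ref{s:local} contains the analysis at a protruding point. In section \ref{s:global} we count attachment points, prove the two theorems and discuss their sharpness.

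\section{Equations}\label{s:eq}

Let the pressure $P(\varrho)$ be a $C^1$ function of the density $\varrho>0$, with $c^2=P'(\varrho)>0$. Steady potential flow with velocity $\vv$ and speed $q=|\vv|$ satisfies
\[
\nabla\cdot(\varrho\vv)=0,\qquad \nabla\times\vv=0,\qquad
\frac{q^2}{2}+\int_{\varrho_0}^{\varrho}\frac{P'(s)}{s}\,ds=0,
\]
where $\varrho_0>0$ is the stagnation density. The last equation determines a positive $C^1$ function $\varrho=\hat\varrho(q)$ on a maximal interval $[0,\qlim)$. The \emph{Mach number} $M=q/c$ and the \emph{mass flux} $m=q\hat\varrho(q)$ are functions of $q$, and
\begin{equation}\label{eq:law}
\hat\varrho'=-\hat\varrho M^2/q,\qquad \frac{dm}{dq}=\hat\varrho\,(1-M^2).
\end{equation}
Our proofs use only \eqref{eq:law}. So they include incompressible flow, where $\hat\varrho=1$, $M=0$ and $\qlim=\infty$.

The \emph{critical speed} $q_*$ is the smallest speed with $M=1$; if there is none, we put $q_*=\qlim$. We call the sonic state \emph{nondegenerate} if $q_*<\qlim$ and $M$ has a positive derivative at $q_*$. For $P\in C^2$ this derivative is $(\varrho c)_\varrho/c^2$. Hence every convex $C^2$ law, in particular $P=\varrho^\gamma$ with $\gamma\ge1$, has a nondegenerate sonic state. For these laws $q\le q_*$ is equivalent to $M\le1$.

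\begin{remark}\label{rem:modify}
Suppose a flow has $q\le Q$ with $0<Q<q_*$. We may replace $M(q)$ by $M(Q)+q-Q$ for $q>Q$ and recompute $\hat\varrho$ from \eqref{eq:law}. The flow is unaffected, and the new law has a nondegenerate sonic state with critical speed above $Q$.
\end{remark}

From now on we assume $q_*<\qlim$ in all proofs, and we choose units there so that $q_*=m(q_*)=1$. The letter $C$ denotes positive constants depending only on the normalized function $\hat\varrho$ (``the law''), and $\asymp$ means comparability up to such constants. If the sonic state is nondegenerate, then by \eqref{eq:law} there is $\eps_0\in(0,1)$ such that $m$ is decreasing and larger than $\frac12$ on $[1,1+\eps_0]$, and
\begin{equation}\label{eq:nondeg}
|1-M^2|\asymp|1-q|,\qquad 1-m\asymp(1-q)^2\qquad\text{for }0\le q\le1+\eps_0.
\end{equation}

The \emph{stream function} $\psi$ is defined by $\varrho\vv=(\psi_y,-\psi_x)$. With $\FF=\nabla\psi/\varrho$ the equations become
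\begin{equation}\label{eq:main}
\nabla\cdot\FF=0,\qquad \FF=q\,\ee,\qquad \nabla\psi=m(q)\,\ee,
\end{equation}
where $\ee$ is a unit vector. This system is invariant under isometries, under $\psi\mapsto-\psi$, and under the scaling $\psi(\xx)\mapsto\psi(L\xx)/L$. We will use the identity
\begin{equation}\label{eq:id}
(q\ee-\tilde q\tilde\ee)\cdot(m\ee-\tilde m\tilde\ee)
=(q-\tilde q)(m-\tilde m)+(q\tilde m+\tilde qm)(1-\ee\cdot\tilde\ee),
\end{equation}
valid for all numbers $q,\tilde q,m,\tilde m$ and unit vectors $\ee,\tilde\ee$.

The function $m$ increases strictly on $[0,1]$. So wherever $q\le1$ we have $\FF=A(\nabla\psi)$, with $A$ continuous on the closed unit disk and $C^1$ in its interior. For $\nu=\xi/|\xi|$,
\begin{equation}\label{eq:DA}
DA(\xi)=\frac1\varrho\Big(\nu^\perp\otimes\nu^\perp+\frac{\nu\otimes\nu}{1-M^2}\Big),
\end{equation}
where $\varrho,M$ belong to the subsonic state with mass flux $|\xi|$. Since $\varrho\le\varrho_0$, it follows that
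\begin{equation}\label{eq:mono}
(A(\xi)-A(\tilde\xi))\cdot(\xi-\tilde\xi)\ge|\xi-\tilde\xi|^2/\varrho_0\qquad(|\xi|,|\tilde\xi|\le1).
\end{equation}

\section{Regularity}\label{s:reg}

\begin{definition}\label{def:flow}
The solid $B$ is a union of $n\ge1$ disjoint compact connected sets $B_1,\dots,B_n\subset\R^2$, none of them a single point. The fluid domain $\Omega=\R^2\setminus B$ is connected (cavities count as solid).

A \emph{flow} consists of a Lipschitz function $\psi$ on $\R^2$ that is constant on each $B_j$, and a measurable field $\vv$ on $\Omega$ with $\esssup|\vv|<\qlim$, such that $\hat\varrho(|\vv|)\vv=(\psi_y,-\psi_x)$ and $\nabla\times\vv=0$ in $\Omega$ in the sense of distributions. It is \emph{nonzero} if $\vv\not\equiv0$, and \emph{uniformly subsonic} if $\esssup|\vv|<q_*$.
\end{definition}

Shocks are allowed. The uniformly subsonic flows and the bounded incompressible flows of \cite{E-analytic}, with $\psi$ extended by zero, are uniformly subsonic flows with $n=1$. Since $\FF$ is bounded, \eqref{eq:main} can be tested on a bounded open set $V\subset\Omega$ with any Lipschitz function that vanishes on $\partial V$.

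\begin{definition}\label{def:protruding}
A point of $\partial\Omega$ is a \emph{protruding corner} of angle $\pi+\alpha$, where $0<\alpha\le\pi$, if it is the vertex of an open circular sector of that angle contained in $\Omega$. It is a \emph{protruding point} if, in suitable Cartesian coordinates centered there, $\Omega$ contains a set
\[
D=\{|x|<r,\ -f(x)<y<r\},
\]
where $f:[-r,r]\to[0,\infty)$ is convex, $f(0)=0$, and
\begin{equation}\label{eq:dini}
\int_{-r}^r\frac{f(x)}{x^2}\,dx=\infty.
\end{equation}
\end{definition}

Protruding corners are protruding points: take $f=s|x|$ with small $s>0$. The function $f=|x|/\log(1/|x|)$ gives protruding points at which the boundary may be $C^1$.

The only condition we need at infinity is
\begin{equation}\label{eq:inf}
\operatorname*{ess\,lim\,sup}_{|\xx|\to\infty}\varrho<4\operatorname*{ess\,lim\,inf}_{|\xx|\to\infty}\varrho .
\end{equation}
It holds whenever the flow tends to a uniform stream, subsonic or not. For uniformly subsonic flows such convergence is classical \cite{Bers,FG}. To allow sonic points we adapt an argument of De Silva and Savin \cite{DS}.

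\begin{proposition}\label{prop:inf}
If $|\vv|\le q_*$ near infinity, then $\vv$ has an essential limit at infinity. In particular \eqref{eq:inf} holds.
\end{proposition}

\begin{proof}
Choose $R_0$ so that $\FF=A(\nabla\psi)$ for $|\xx|>R_0/2$. Let $\delta_h$ be the difference quotient in a fixed direction, with $h$ small, and put $w_h=\delta_h\psi$. Then $|w_h|\le1$ and $\nabla\cdot\delta_h\FF=0$ for $|\xx|>R_0$.

For $R>2R_0$ choose a cutoff $\eta$ supported in $\{R_0<|\xx|<2R\}$ and equal to $1$ on $\{2R_0\le|\xx|\le R\}$. By scaling we can keep $\int|\nabla\eta|^2+|\nabla^2(\eta^2)|$ bounded independently of $R$. Test with $\eta^2w_h$, use \eqref{eq:mono}, and move the difference quotient off $\FF$. Since $|\FF|\le1$,
\[
\frac1{\varrho_0}\int\eta^2|\nabla w_h|^2
\le\int\FF\cdot\delta_{-h}\big(w_h\nabla(\eta^2)\big)
\le\int|\nabla^2(\eta^2)|+2\int\eta|\nabla\eta||\nabla w_h| .
\]
So the left side is bounded independently of $h$ and $R$. Hence $g=\lim_{h\to0}w_h$ has $\nabla g\in L^2(\{|\xx|>2R_0\})$, and $w_h\to g$ in $H^1_{\rm loc}$ there.

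Testing with $(\pm w_h-k)_+$ shows that $w_h$ obeys the maximum and minimum principles on annuli. Along a subsequence, $w_h\to g$ uniformly on almost every circle $|\xx|=r$. So $g$ obeys these principles on annuli bounded by two such circles. Moreover
\[
\int_{2R_0}^\infty\Big(\operatorname*{osc}_{|\xx|=r}g\Big)^2\frac{dr}r\le2\pi\int_{|\xx|>2R_0}|\nabla g|^2<\infty .
\]
As $g$ is bounded, we can therefore select such circles, with radii tending to infinity, on which $g$ converges uniformly to a constant. Then $g$ converges to that constant on the annuli between them as well. Thus $\nabla\psi$ has a limit, and so does $\FF=A(\nabla\psi)$.
\end{proof}

\section{Local structure of the body streamline}\label{s:local}

At our level of regularity we describe the ends of the body streamline as follows.

\begin{definition}
A point $z_0\in\partial\Omega$ is an \emph{attachment point} if there is a curve $\Gamma:[0,1)\to\Omega$ with $\Gamma(t)\to z_0$ as $t\to1$, and with $\psi(\Gamma(t_k))=\psi(z_0)$ for some sequence $t_k\to1$.
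\end{definition}

Consider a protruding point that is not an attachment point. We place it at the origin and subtract a constant so that $\psi(0)=0$. If $\psi$ had zeros in $D$ arbitrarily close to $0$, we could join them by a curve in $D$ converging to $0$. So after decreasing $r$ and changing sign if necessary,
\begin{equation}\label{eq:pos}
\psi>0\quad\text{in }D.
\end{equation}
At a corner the same holds in a small sector. We study the consequences of a bound
\begin{equation}\label{eq:eps}
|\vv|\le1+\eps\quad\text{a.e.\ in }D,
\end{equation}
where either $\eps=0$, or the sonic state is nondegenerate and $0\le\eps\le\eps_0$. Then $|\nabla\psi|\le1$ in $D$, so
\begin{equation}\label{eq:upper}
\psi(0,y)\le y\qquad(0\le y<r).
\end{equation}

For $0<L<r$ let $\omega(L)=f'_+(L)-f'_-(-L)$. By convexity, $|f'_\pm|\le\omega(L)$ on $[-L,L]$, and
\begin{equation}\label{eq:omega}
\tfrac12L\,\omega(L/2)\le f(L)+f(-L)\le L\,\omega(L).
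\end{equation}
Since $\omega$ is nondecreasing, \eqref{eq:dini} gives
\begin{equation}\label{eq:sum}
\sum_{k\ge0}\omega(16^{-k}L)=\infty .
\end{equation}
We may decrease $r$ and multiply $f$ by a small constant. So we assume $\omega\le\omega_0$, where $\omega_0\in(0,1]$ will be fixed in Lemma \ref{lem:gain}.

Put $d=y+f(x)$. For $0<a<1$ write $\lambda=(1-a)^{1/4}$. We say that $H(a,L)$ \emph{holds} if $0<L/\lambda<r$ and
\[
\psi\ge a\,d\quad\text{on the box }\{|x|\le L,\ -f(x)\le y\le L/\lambda\}.
\]
Our plan is to increase $a$ while decreasing $L$.

\begin{lemma}\label{lem:comp}
Let $V\subset D$ be an open parallelogram. Let $u\in C^2(\overline V)$ satisfy $0<|\nabla u|<m(1+\eps)$ and $\nabla\cdot A(\nabla u)\ge0$. If $u\le\psi$ on $\partial V$, then $u\le\psi$ in $V$.
\end{lemma}

\begin{proof}
Write $\nabla u=\tilde m\tilde\ee$ and $A(\nabla u)=\tilde q\tilde\ee$. We claim that $(q-\tilde q)(m-\tilde m)>0$ unless $q=\tilde q$. For $q\le1$ this is the monotonicity of $m$. For $q>1$ we have $q>\tilde q$ and $m\ge m(1+\eps)>\tilde m$. So by \eqref{eq:id}, $(\FF-A(\nabla u))\cdot(\nabla\psi-\nabla u)$ is nonnegative, and it vanishes only where $\nabla\psi=\nabla u$. Testing with $(u-\psi)_+$ shows that its integral over $\{u>\psi\}$ is at most zero. Hence $(u-\psi)_+=0$.
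\end{proof}

We use a barrier of Hopf type on the rectangle $S=[-1,1]\times[0,1]$:
\[
b=e^{Ng}-1,\qquad g(X,Y)=Y(1-Y)(1+X)-X^2/10,\qquad N\ge1 .
\]
The derivative $g_Y$ vanishes only for $X=-1$ or $Y=\frac12$, and there $g_X\ge\frac1{20}$. So $\nabla g\ne0$ on $S$. Since $\nabla^2b=Ne^{Ng}(N\nabla g\otimes\nabla g+\nabla^2g)$, we obtain:
\begin{enumerate}
\item[(b1)] For each $\Lambda$ there is an $N$ such that $\mathcal A:\nabla^2b>0$ on $S$ for all positive definite symmetric matrices $\mathcal A$ with eigenvalue ratio at most $\Lambda$.
\item[(b2)] $b\le0$ on $\partial S$, except possibly on $\{1\}\times[\frac1{20},\frac{19}{20}]$.
\item[(b3)] $b(0,Y)\ge Y/2$ for $0\le Y\le\frac12$.
\end{enumerate}
Given $x_0\in(-r,r)$, we let $s=f'_+(x_0)$ and
\[
\ell=y+f(x_0)+s(x-x_0).
\]
Thus $\ell\le d$, with equality on the line $x=x_0$.

\begin{lemma}\label{lem:start}
$H(a_0,L_0)$ holds for some $a_0\in(0,\frac12]$ and $L_0>0$.
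\end{lemma}

\begin{proof}
Let $l=r/4$ and $|x_0|\le l$. Put $X=(x-x_0)/l$ and $Y=\ell/l$. The parallelogram $V$ on which $(X,Y)$ is interior to $S$ lies in $D$. Let $u=\delta\,b(X,Y)$ with $\delta>0$. If $|\nabla u|\le\frac12$, then $DA(\nabla u)$, written in the coordinates $(X,Y)$, has eigenvalue ratio at most $C$. Choose $N$ accordingly by (b1), and then $\delta$ so small that $|\nabla u|\le\frac12$.

By (b2), the part of $\partial V$ where $u>0$ lies in $\{|x|\le r/2,\ y\le r/2,\ d\ge l/20\}$. This is a compact subset of $D$, so by \eqref{eq:pos} $\psi$ has a positive minimum on it. Hence $u\le\psi$ on $\partial V$ for a small $\delta$ independent of $x_0$. Lemma \ref{lem:comp} and (b3) give $\psi\ge\delta d/(2l)$ for $x=x_0$, $0\le d\le l/2$. The claim follows.
\end{proof}

The next lemma shows that a nearly sonic flow cannot turn much.

\begin{lemma}\label{lem:sonic}
Let the sonic state be nondegenerate. There is a constant $C_1$, depending only on the law, such that $H(a,L)$ and $\eps\le\lambda^2$ imply $\omega(L/2)\le C_1\lambda^3$.
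\end{lemma}

\begin{proof}
We will choose $K\ge12$ large and then $\bar\lambda>0$ small, both depending only on the law. For $\lambda\ge\bar\lambda$ the claim follows from $\omega\le1$. So let $\lambda<\bar\lambda$; in particular $a\ge\frac12$. Suppose that $\omega(L/2)\ge8K\lambda^3$. By \eqref{eq:omega}, after a reflection and a scaling, we may assume $L=1$ and $af(1)\ge\sigma:=K\lambda^3$. Then $\psi\ge ay$ on the closure of $V=(-1,1)\times(0,1/\lambda)$, and $\psi\ge ay+\sigma$ on its right side.

\emph{1. An integral inequality.} With $Y=\lambda y$, define
\[
u=ay+\frac\sigma3(1+x+x_+)\,Y(1-Y),\qquad w=(u-\psi)_+,\qquad \GG=(u_x,1).
\]
Then $w=0$ on $\partial V$, and $\nabla\cdot\GG$ is the measure $\frac\sigma3Y(1-Y)\,dy$ on the line $x=0$. On that line, \eqref{eq:upper} gives for $Y\le\frac12$
\[
w\ge\frac\sigma3Y(1-Y)-\lambda^4y=\sigma Y\Big(\frac{1-Y}3-\frac1K\Big)\ge\frac{\sigma Y}{12}.
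\]
Let $E=(\FF-\GG)\cdot(\nabla\psi-\nabla u)$. Since $\int\FF\cdot\nabla w=0$,
\begin{equation}\label{eq:Eupper}
\int_{\{w>0\}}E=\int_V\GG\cdot\nabla w
=-\frac\sigma3\int_0^{1/\lambda}Y(1-Y)\,w(0,y)\,dy\le-\frac{\sigma^2}{C\lambda}.
\end{equation}

\emph{2. A pointwise inequality.} We have $|u_x|\le\sigma$ and $\nabla u=\GG+t\,\ee_y$, where $|t|\le2K\lambda^4$. For small $\bar\lambda$ we have $|t|\le\frac12$. Write $\GG=G\nu$ with $|\nu|=1$. Then $1\le G\le1+\sigma^2$ and $|\nu-\ee_y|\le\sigma$. By \eqref{eq:id},
\[
E=(G-q)(G-m)+G(q+m)(1-\ee\cdot\nu)-t\,(q\,\ee\cdot\ee_y-1).
\]
Now $1-\ee\cdot\ee_y=\frac12|\ee-\ee_y|^2\le2(1-\ee\cdot\nu)+\sigma^2$, and $q\le2$. So the last term is at most
\[
|t||1-q|+q(1-\ee\cdot\nu)+2|t|\sigma^2
\]
in absolute value. Therefore
\[
E\ge(G-q)(G-m)-|t||1-q|-2|t|\sigma^2 .
\]
If $q\le1$, then $(G-q)(G-m)\ge(1-q)^3/C$ by \eqref{eq:nondeg}, and Young's inequality gives
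\[
E\ge-C|t|^{3/2}-2|t|\sigma^2 .
\]
If $1<q\le1+\eps$, then $G-q\ge-\eps$ and $0\le G-m\le C\eps^2+\sigma^2$, so
\[
E\ge-C\eps^3-\eps\sigma^2-|t|\eps-2|t|\sigma^2 .
\]
Insert $\eps\le\lambda^2$, $|t|\le2K\lambda^4$ and $\lambda^6=\sigma^2/K^2$. In both cases,
\[
E\ge-C\,(K^{-1/2}+K\lambda^2)\,\sigma^2 .
\]
The area of $V$ is $2/\lambda$. So this contradicts \eqref{eq:Eupper} if $K$ is large and $\bar\lambda$ is then chosen small.
\end{proof}

\begin{lemma}\label{lem:gain}
Let the sonic state be nondegenerate. There are $\eta,\omega_0\in(0,1]$ and $C_2\ge1$, depending only on the law, with the following property. If $H(a,L)$ holds and $C_2\eps\le\lambda^2$, then $H(a',L/16)$ holds with
\[
a'=a\big(1+\tfrac12\eta\lambda\,\omega(L/16)\big),
\]
and $\lambda'=(1-a')^{1/4}$ satisfies $\lambda'\ge\lambda/2$.
\end{lemma}

\begin{proof}
Write $\omega=\omega(L/16)$, $\delta=\eta\omega$ and $l=L/2$. By Lemma \ref{lem:sonic},
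\begin{equation}\label{eq:small}
\omega\le C_1\lambda^3,\qquad\text{hence also}\qquad\omega\le\omega_0^{1/3}C_1^{2/3}\lambda^2 .
\end{equation}

\emph{1. The barrier.} Fix $|x_0|\le L/16$, so that $|s|\le\omega$. The difference $d-\ell$ depends only on $x$. The sum of its values at $x_0\pm l$ is
\[
\int(l-|x-x_0|)_+\,df'(x)\ge(l-L/8)\,\omega=\tfrac34l\omega .
\]
So one of these values is at least $l\omega/4$. By symmetry we may assume it is the one at $x_0+l$. Define
\[
X=\frac{x-x_0}l,\qquad Y=\frac{\lambda\ell}l,\qquad u=a\big(\ell+\delta l\,b(X,Y)\big).
\]
Let $V$ be the parallelogram on which $(X,Y)$ is interior to $S$. On $\overline V$ we have $|x|\le L$, $d\ge0$ and $y\le l/\lambda+l\le L/\lambda$, so $H(a,L)$ applies there. Thus $\psi\ge a\ell$ on $\partial V$, and $\psi\ge a(\ell+l\omega/4)$ on the side $X=1$. By (b2), $u\le\psi$ on $\partial V$ provided that $\eta\max_Sb\le\frac14$.

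\emph{2. The differential inequality.} We have
\[
\nabla u/a=(1+\delta\lambda b_Y)\,(s,1)+\delta b_X\,(1,0).
\]
Whatever the value of $N$, by \eqref{eq:small} we can choose $\eta$ and $\omega_0$, depending only on $N$ and $C_1$, so that $|u_y/a-1|\le\lambda^4/4$ and $|u_x/a|\le\lambda^2/2$. Then $\nabla u\ne0$, and with $\nu=\nabla u/|\nabla u|$,
\begin{equation}\label{eq:range}
\tfrac12\lambda^4\le1-|\nabla u|\le\tfrac32\lambda^4,\qquad|\nu\cdot\ee_x|\le\lambda .
\end{equation}
By \eqref{eq:nondeg}, the subsonic state with mass flux $|\nabla u|$ therefore has
\begin{equation}\label{eq:PG}
1-M^2\asymp\lambda^2 .
\end{equation}
Now $\nabla\cdot A(\nabla u)=(a\delta/l)\,\mathcal A:\nabla^2b$, where $\mathcal A=J^TDA(\nabla u)J$ and $J$ has the columns $\ee_x$ and $\lambda\nabla\ell$. By \eqref{eq:DA} and \eqref{eq:PG}, $\zeta^T\mathcal A\zeta\asymp|T\zeta|^2$ with
\[
T=\begin{pmatrix}\nu^\perp\cdot\ee_x&\lambda\,\nu^\perp\cdot\nabla\ell\\
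\lambda^{-1}\nu\cdot\ee_x&\nu\cdot\nabla\ell\end{pmatrix}.
\]
The entries of $T$ are bounded by $2$, and $|\det T|=1$. So the eigenvalue ratio of $\mathcal A$ is bounded by a constant $\Lambda$ that depends only on the law, and not on $N$. We fix $N$ by (b1) for this $\Lambda$. Then we fix $\eta$ and $\omega_0$ as required above, with $\eta C_1\le1$ in addition. This gives $\nabla\cdot A(\nabla u)\ge0$.

\emph{3. Comparison.} Since $1-m(1+\eps)\le C\eps^2\le C\lambda^4/C_2^2$, a large $C_2$ and \eqref{eq:range} ensure $|\nabla u|<m(1+\eps)$. Lemma \ref{lem:comp} and (b3) yield
\[
\psi\ge a(1+\delta\lambda/2)\,d=a'd\qquad\text{for }x=x_0,\quad0\le d\le L/(4\lambda).
\]
Finally $a'-a\le\frac12\eta C_1\lambda^4\le\frac12\lambda^4$, so $\lambda'\ge\lambda/2$. On the box of $H(a',L/16)$ we then have $d\le L/(8\lambda)+L/16\le L/(4\lambda)$. As $x_0$ was arbitrary, $H(a',L/16)$ holds.
\end{proof}

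\begin{proposition}\label{prop:local}
Let the sonic state be nondegenerate. Let $z_0$ be a protruding point that is not an attachment point, and let $U$ be any neighbourhood of $z_0$. Then $\esssup_{U\cap\Omega}|\vv|>q_*$. If $z_0$ is a protruding corner of angle $\pi+\alpha$, then
\[
\esssup_{U\cap\Omega}|\vv|\ge(1+\kappa\alpha^{2/3})\,q_*,
\]
where $\kappa>0$ depends only on the law.
\end{proposition}

\begin{proof}
Arrange $D\subset U$, and decrease $\eps_0$ so that $C_2\eps_0\le\frac12$. Suppose that \eqref{eq:eps} holds with some $\eps\in[0,\eps_0]$. Start from Lemma \ref{lem:start}, and apply Lemma \ref{lem:gain} for as long as $C_2\eps\le\lambda_k^2$. This condition holds for $k=0$, because $a_0\le\frac12$. We obtain $H(a_k,L_k)$ with $L_k=16^{-k}L_0$ and increasing $a_k$. By concavity of $t\mapsto t^{3/4}$,
\begin{equation}\label{eq:decrease}
\lambda_k^3-\lambda_{k+1}^3\ge\frac{3(a_{k+1}-a_k)}{4\lambda_k}\ge\frac38\,\eta a_0\,\omega(L_{k+1}).
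\end{equation}
By \eqref{eq:sum} this cannot continue forever. So there is a first $k\ge1$ with $\lambda_k^2<C_2\eps$. In particular $\eps>0$, which proves the first claim. Lemma \ref{lem:sonic}, applied at step $k-1$, also gives
\[
\omega(L_k)\le C_1\lambda_{k-1}^3\le8C_1\lambda_k^3\le C\eps^{3/2}.
\]
At a corner, let the $y$-axis bisect the sector and take $f(x)=\omega_0\alpha|x|/(2\pi)$. Then $\omega\equiv\omega_0\alpha/\pi$, so $\eps\ge\alpha^{2/3}/C$. If \eqref{eq:eps} fails even for $\eps=\eps_0$, then the second claim holds with any $\kappa\le\eps_0\pi^{-2/3}$.
\end{proof}

At corners the qualitative statement needs no assumption on the sonic state.

\begin{proposition}\label{prop:degenerate}
For any law with $q_*<\qlim$, a protruding corner near which $|\vv|\le q_*$ is an attachment point.
\end{proposition}

\begin{proof}
Otherwise we may assume $\psi(0)=0$, and $\psi>0$ and $|\vv|\le1$ in a sector of angle $\pi+\alpha$. Let $\mathcal C$ be the open cone of vectors that make an angle less than $\alpha/2$ with its bisector. Fix a unit vector $\ee\in\mathcal C$ and a number $\bar a<1$. Take $\ee$ as the $y$-direction, $f$ a small multiple of $|x|$, and $\eps=0$.

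Lemmas \ref{lem:comp} and \ref{lem:start} do not use nondegeneracy. When $\eps=0$, Lemma \ref{lem:gain} uses it only for \eqref{eq:small} and \eqref{eq:PG}. For $a\le\bar a$ both hold with constants depending on $\bar a$, because $\lambda$ and, by \eqref{eq:range}, $1-M^2$ are then bounded away from zero. So by \eqref{eq:decrease} the iteration reaches some $a_k>\bar a$. Together with \eqref{eq:upper} this proves $\psi(t\ee)/t\to1$ as $t\downarrow0$.

Hence the functions $\psi_t(\xx)=\psi(t\xx)/t$ converge to $|\xx|$ in $\mathcal C$. Their gradients have length at most $1$ and converge weakly to the unit vector field $\xx/|\xx|$, so they converge strongly in $L^2_{\rm loc}$. By continuity of $A$, the field $A(\xx/|\xx|)=\xx/|\xx|$ is divergence-free in $\mathcal C$. This is false.
\end{proof}

\section{Global structure of the body streamline}\label{s:global}

We need the following classical facts.
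\begin{enumerate}
\item[(Q)] Let $\mu$ be measurable on $\mathbb C$ with $\|\mu\|_\infty<1$. Then the equation $\chi_{\bar z}=\mu\chi_z$ is solved by a quasiconformal homeomorphism $\chi$ of the sphere that fixes $\infty$. Every $H^1_{\rm loc}$ solution on an open set is a holomorphic function of $\chi$. On open sets where $|\mu|\le(K-1)/(K+1)$, the map $\chi$ is locally H\"older continuous with exponent $1/K$. See \cite[Chapters 3 and 5]{AIM}.
\item[(K)] Let the complement of a domain containing $\infty$ consist of $n$ disjoint nondegenerate continua. Then the domain can be mapped conformally, fixing $\infty$, onto the exterior of $n$ disjoint closed disks (Koebe; see \cite[Chapter V]{Goluzin}).
\item[(P)] A conformal map of a simply connected domain onto a disk takes curves ending at boundary points to curves ending at points of the circle. Curves with distinct endpoints have images with distinct endpoints. See \cite[Proposition 2.14]{Pom}.
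\end{enumerate}
Fact (P) also holds for the map in (K). Indeed, that map factors into the Riemann map of the complement of any one continuum, followed by a map that extends conformally across the unit circle by reflection.

\begin{proposition}\label{prop:count}
A nonzero flow that satisfies \eqref{eq:inf} has at most $2n$ attachment points.
\end{proposition}

\begin{proof}
\emph{1. Reduction to a harmonic function.} By \eqref{eq:inf} there are constants $\bar\varrho>0$ and $1<K<2$ such that $\tau=\bar\varrho/\varrho$ lies in $[1/K,K]$ near infinity. Both $\tau$ and $1/\tau$ are essentially bounded in $\Omega$. Locally $\vv=\nabla\phi$ for a Lipschitz function $\phi$, and $\Phi=\bar\varrho\phi+i\psi$ satisfies
\[
2\Phi_{\bar z}=(\tau-1)(\psi_y-i\psi_x),\qquad2\Phi_z=(\tau+1)(\psi_y+i\psi_x).
\]
So $\Phi_{\bar z}=\mu\Phi_z$ with a single-valued coefficient $\mu$ satisfying $|\mu|\le|\tau-1|/(\tau+1)$. We set $\mu=0$ on $B$ and wherever $\nabla\psi=0$. Let $\chi$ be given by (Q). The H\"older estimate at infinity, read through $z\mapsto1/z$, gives $|z|=O(|\chi(z)|^K)$.

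Compose $\chi$ with the map (K) for $\chi(\Omega)\cup\{\infty\}$. This gives a homeomorphism $\Theta$ from $\Omega$ onto the exterior $\Omega'$ of $n$ disks, and $h=\psi\circ\Theta^{-1}$ is harmonic and nonconstant. On the circle corresponding to $B_j$, the function $h$ has the constant boundary value $\psi|_{B_j}$. So it extends harmonically across each circle.

Since $\psi$ is Lipschitz, $h(\zeta)=O(|\zeta|^K)$ with $K<2$. Hence near infinity $h$ is the sum of a linear function, a multiple of $\log|\zeta|$ and a bounded harmonic function. Therefore $W=\partial h/\partial\zeta$ is holomorphic in a neighbourhood of $\overline{\Omega'}\cup\{\infty\}$, and $W\not\equiv0$.

\emph{2. The zeros of $W$.} On a boundary circle with center $\zeta_j$ the function $(\zeta-\zeta_j)W$ is real, because $h$ is constant there. Traverse the circle clockwise, avoiding the zeros of $W$ along small arcs in $\Omega'$. As the arcs shrink, the parts on the circle increase $\arg W$ by $2\pi$ in total, and the arc around a zero of order $k$ contributes $-k\pi$. The argument principle gives
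\[
2N_i+N_b=2n .
\]
Here $N_i$ and $N_b$ count the zeros of $W$, with multiplicity, in $\Omega'\cup\{\infty\}$ and on the circles respectively.

\emph{3. Attachment points.} Let $z_0\in B_j$ be an attachment point, with curve $\Gamma$. By (P), $\Theta\circ\Gamma$ ends at a point $\zeta_0$ of the $j$-th circle, and distinct attachment points yield distinct $\zeta_0$. If $W(\zeta_0)\ne0$, then near $\zeta_0$ the level set $\{h=\psi(z_0)\}$ would consist of the circle only. But this level set contains the points $\Theta(\Gamma(t_k))\in\Omega'$, which converge to $\zeta_0$. So $W(\zeta_0)=0$, and there are at most $N_b\le2n$ attachment points.
\end{proof}

We can now state the main results, in the setting of Definitions \ref{def:flow} and \ref{def:protruding}.

\begin{theorem}\label{th:subsonic}
Suppose that $n$ bodies admit a nonzero flow with $|\vv|\le q_*$ almost everywhere.
\begin{enumerate}
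\item[(a)] The bodies have at most $2n$ protruding corners.
\item[(b)] If the flow is uniformly subsonic, or if the sonic state is nondegenerate, then they have at most $2n$ protruding points.
\end{enumerate}
The bound $2n$ is attained for every $n$ and every pressure law.
\end{theorem}

\begin{proof}
By Remark \ref{rem:modify}, the uniformly subsonic case reduces to the case of a nondegenerate sonic state. If the flow is not uniformly subsonic, then $q_*=\esssup|\vv|<\qlim$. Propositions \ref{prop:inf} and \ref{prop:count} allow at most $2n$ attachment points. Every protruding corner is an attachment point by Proposition \ref{prop:degenerate}. In case (b) so is every protruding point, by Proposition \ref{prop:local}.

Finally, $n$ disjoint horizontal segments have $2n$ protruding corners, and every constant horizontal subsonic velocity is a flow around them.
\end{proof}

For $n=1$, a $\gamma$-law, a piecewise analytic boundary and uniformly subsonic flow, part (a) is the main theorem of \cite{E-analytic}. The statement there about bounded incompressible flows is included as well.

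\begin{theorem}\label{th:transonic}
Let the sonic state be nondegenerate, and consider any nonzero flow around $n$ bodies that satisfies \eqref{eq:inf}. Then, with at most $2n$ exceptions, every protruding point has
\[
\esssup_{U\cap\Omega}|\vv|>q_*\qquad\text{for each of its neighbourhoods }U .
\]
If a non-exceptional point is a protruding corner of angle $\pi+\alpha$, then
\[
\esssup_{U\cap\Omega}|\vv|\ge(1+\kappa\alpha^{2/3})\,q_*,
\]
where $\kappa>0$ depends only on the law. For $P=\varrho^\gamma$ with $\gamma\ge1$, this implies $\esssup_{U\cap\Omega}M\ge1+\kappa\alpha^{2/3}$, with $\kappa$ depending only on $\gamma$.
\end{theorem}

\begin{proof}
Take the attachment points as the exceptions, and combine Propositions \ref{prop:count} and \ref{prop:local}. For a $\gamma$-law the normalized function $\hat\varrho$ depends only on $\gamma$, and $M\ge q/q_*$ whenever $q\ge q_*$.
\end{proof}

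\begin{remark}
The exponent $2/3$ cannot be lowered. Locally this is shown by the Prandtl--Meyer fan that turns a sonic stream by the angle $\alpha$ \cite{CF}; it reaches the speed $1+O(\alpha^{2/3})$.

A global example is a piecewise constant version of Busemann's biplane \cite{Busemann}. Two constant states can be joined along a line orthogonal to $\vv-\tilde\vv$ if $(\vv-\tilde\vv)\cdot(\varrho\vv-\tilde\varrho\tilde\vv)=0$. If the velocities enclose the angle $\alpha$, then by \eqref{eq:id} this means
\[
(q-\tilde q)(m-\tilde m)+(q\tilde m+\tilde qm)(1-\cos\alpha)=0 .
\]
Let $\eps=C\alpha^{2/3}$ with $C$ large and $\alpha$ small, and let $q\in[1+2\eps,1+3\eps]$. The left side is positive for $\tilde q=q$. By \eqref{eq:law} and \eqref{eq:nondeg} it is negative for $\tilde q=q-\eps$. So we find speeds $1+3\eps=q_0>q_1>q_2>1$ such that $\vv_1=q_1(\cos\alpha,\sin\alpha)$ can be joined both to $\vv_0=(q_0,0)$ and to $\vv_2=(q_2,0)$.

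Let a wall leave the origin in the direction $\vv_1$. The jump from $\vv_0$ to $\vv_1$ runs from the origin up to the line $y=1$. The jump from $\vv_1$ to $\vv_2$ runs from there back down to the wall, which then continues horizontally. Reflect $\psi$ evenly across a vertical line further downstream, and $\psi-\psi|_{y=1}$ oddly across $y=1$. Use the velocity $\vv_0$ everywhere else. The result is a flow around two trapezoids with bases on $y=0$ and $y=2$. It has eight protruding corners, all of angle at least $\pi+\alpha$, and $|\vv|\le1+3C\alpha^{2/3}$. Its rear jumps are expansion shocks, which Theorem \ref{th:transonic} permits.
\end{remark}

\begin{remark}
Condition \eqref{eq:dini} cannot be weakened in Theorem \ref{th:subsonic}(b), as incompressible flow shows. Suppose the integral is finite. Then
\[
\tilde\omega(t)=\int_{(0,r/2]}\min(1,t/s)\,d\omega(s)
\]
is concave, majorizes $\omega$ near $0$, and satisfies $\int_0\tilde\omega(t)\,dt/t<\infty$. Near the origin the curve $y=-\int_0^{|x|}\tilde\omega$ is Dini-smooth and lies below $y=-f(x)$. Join any number of copies of it into a Dini-smooth Jordan curve. The exterior Riemann map of this curve has a continuous nonvanishing derivative up to the boundary \cite[Theorem 3.5]{Pom}. It therefore transplants the flow around a circle to a nonzero flow with bounded velocity.
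\end{remark}

\begin{remark}
We have not determined the best constant $\kappa$; it may depend on whether an entropy condition is imposed. Nor do we know whether Theorem \ref{th:subsonic}(b) extends to flows that reach a degenerate sonic state. That case does not arise for convex $C^2$ pressure laws.
\end{remark}

\end{document}
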